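\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uq}{U_q(\mathfrak{g})}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Zb}{\overline{Z}}

\begin{document}
\title[The orbit method for quantized flag manifolds]{A short proof of the orbit correspondence for quantized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stokman proved that a quantized generalized flag manifold is generated by products of holomorphic and antiholomorphic quantum Pl\"ucker coordinates, and that its irreducible $*$-representations correspond to its Schubert cells. In this note both theorems are derived from basic facts on finite dimensional $\Uq$-modules. The first follows from a dimension count, and the second from the spectral theorem for a single positive operator. Soibel'man's classification for the quantized compact group is not assumed, and is recovered at the end of the note.
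\end{abstract}
\maketitle

\section{Introduction}

According to the orbit method, the symplectic leaves of a Poisson space should label the irreducible $*$-representations of its quantization. Soibel'man \cite{So} confirmed this for the quantized function algebra $\C_q[U]$ of a compact, simply connected, simple Lie group $U$. The leaves of a generalized flag manifold $U/K_S$ are its Schubert cells \cite{LW}, and in this case the correspondence is a theorem of Stokman \cite[Thm.~3.5]{St}, which completes work of Stokman and Dijkhuizen \cite{SD}. Its main ingredient is the determination of generators of $\C_q[U/K_S]$, see \cite[Thm.~2.5]{St}.

The proof in \cite{St} finds the generators by comparing two $C^*$-algebras. It uses Soibel'man's classification, the two classifications in \cite[sect.~5, 6]{SD}, the Haar functional, and the Stone--Weierstrass Theorem for type I $C^*$-algebras. Neshveyev and Tuset \cite{NT} treat all closed Poisson--Lie subgroups along the same lines. They also note that coamenability lets one pass from the $C^*$-algebra to the polynomial algebra. A second proof of the theorem on generators is due to Heckenberger and Kolb \cite[Prop.~2.1, 3.2]{HK}. They prove the case $q=1$ by algebraic geometry, using Kostant's quadratic equations and the Bruhat decomposition, and then compare classical and quantum multiplicities.

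The present note uses none of these results. In section \ref{plucker} we describe products of Pl\"ucker coordinates by linear equations, from which the theorem on generators can be read off. The description is dual to the known presentation of the tensor product of a highest and a lowest weight module, see \cite{PRV} and \cite[Prop.~23.3.6]{L}, and we include a short proof. For $\C_q[U]$ itself, the idea of finding generators from tensor products with large highest weights is in \cite[Thm.~3.1]{So} and \cite[Prop.~9.2.2]{J}.

In section \ref{reps} we classify the irreducible $*$-representations. As in \cite{So}, \cite{J} and \cite{SD}, we single out an extremal Pl\"ucker coordinate which $q$-commutes with the others. We need this for one highest weight only. The identity \eqref{sphere} then produces a vacuum vector and determines its state, and this gives irreducibility and completeness together. In section \ref{ss} we treat $U/K_S^0$, where $K_S^0$ is the semisimple part of $K_S$. This covers \cite[Thm.~4.1]{St} and Soibel'man's theorem.

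\section{Pl\"ucker coordinates and generators}\label{plucker}

\subsection{Roots and weights.}
Let $\mathfrak g$ be the complexified Lie algebra of $U$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ indexed by $\Sigma=\{1,\ldots,r\}$. We write $P$ for the weight lattice, $P^+$ for the dominant weights, $\leq$ for the dominance order, $W$ for the Weyl group and $(\cdot,\cdot)$ for the invariant inner product. For $\lambda\in P$ put $\lambda_i=(\lambda,\alpha_i^\vee)$.

Throughout, $S\subseteq\Sigma$ is an arbitrary subset, and
\[
\Gamma=\{\lambda\in P \mid \lambda_i=0 \text{ for } i\in S\},\qquad \Gamma^+=\Gamma\cap P^+.
\]
We fix any $\Lambda\in\Gamma^+$ with $\Lambda_i>0$ for all $i\notin S$. Its stabilizer is the subgroup $W_S$ generated by the simple reflections $s_i$ ($i\in S$). Hence $w\mapsto w\Lambda$ is a bijection from the set $W^S$ of shortest representatives of $W/W_S$ onto $W\Lambda$. The set $W^S$ labels the Schubert cells of $U/K_S$.

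\subsection{Quantum groups.}
Let $0<q<1$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Our conventions for the Hopf-$*$-algebra $\Uq$ are those of \cite[sect.~3]{SD} and \cite{St}, with $E_i,F_i$ written for $X_i^+,X_i^-$. Thus $K_i$ is group-like and self-adjoint, $E_i^*=q_i^{-1}F_iK_i$, and
\[
\Delta(E_i)=E_i\otimes 1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
The $E_i$ generate the subalgebra $U^+$, and the $F_i$ generate $U^-$. A vector has weight $\nu$ if each $K_i$ acts on it by $q^{(\nu,\alpha_i)}$. Unless stated otherwise, a module is a finite dimensional $\Uq$-module spanned by vectors with weights in $P$. We use three textbook facts, see \cite[Ch.~8, 10]{CP} and, for the second, \cite[4.3.6]{J}.

\begin{enumerate}
\item[(Q1)] Modules are unitarizable. The irreducible ones are the highest weight modules $V(\lambda)$ ($\lambda\in P^+$), and they have the classical characters. In particular, every weight $\nu$ of $V(\lambda)$ satisfies $(\nu,\nu)\leq(\lambda,\lambda)$. Equality holds precisely for $\nu\in W\lambda$, and these weights have multiplicity one.
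\item[(Q2)] The annihilator in $U^-$ of a highest weight vector $v_\lambda\in V(\lambda)$ is $\sum_iU^-F_i^{\lambda_i+1}$. Symmetrically, the annihilator in $U^+$ of a lowest weight vector $v_{-\lambda}\in V(\lambda)^*$ is $\sum_iU^+E_i^{\lambda_i+1}$.
\item[(Q3)] For modules $V$ and $M$, the inverse $R$-matrix gives a module isomorphism $\sigma:V\otimes M\to M\otimes V$ such that, for $v\in V_\nu$ and $m\in M_\kappa$,
\[
\sigma(v\otimes m)\in q^{-(\nu,\kappa)}\,m\otimes v+\sum_{\beta>0}M_{\kappa-\beta}\otimes V_{\nu+\beta}.
\]
\end{enumerate}
Invariant inner products $\langle\cdot,\cdot\rangle$ are linear in the first variable, and $v_\lambda$ is taken of norm one.

The Hopf-$*$-algebra $\C_q[U]\subseteq\Uq^*$ consists of the matrix coefficients $c_{\xi,v}(X)=\langle Xv,\xi\rangle$ of modules. One has $c_{\xi,v}c_{\xi',v'}=c_{\xi\otimes\xi',v\otimes v'}$ and $c_{\xi,v}^*(X)=(Xv^*)(\xi)$, where $v^*=\langle\cdot,v\rangle$ lies in the dual module. With $\eta$ running through an orthonormal basis,
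\begin{equation}\label{unitary}
\Delta(c_{\xi,v})=\sum_\eta c_{\xi,\eta}\otimes c_{\eta,v},\qquad \sum_\eta c_{\eta,v}^*c_{\eta,v}=\langle v,v\rangle1.
\end{equation}
Weights of elements of $\C_q[U]$ refer to the left regular action $(X\cdot a)(Y)=a(YX)$. Since $X\cdot c_{\xi,v}=c_{\xi,Xv}$, the $E_i$ and $F_i$ act locally nilpotently.

\subsection{Quantized flag manifolds.}
For a vector $v$ in a module $M$, let $\M(v)$ be the space of functions $X\mapsto f(Xv)$ with $f\in M^*$. It consists of all functionals on $\Uq$ which vanish on the annihilator of $v$. So $\dim\M(v)=\dim\Uq v$. Moreover $\M(v)\M(v')=\M(v\otimes v')$, where a product of subspaces means the span of the products. The spaces
\[
Z_\lambda=\M(v_\lambda),\qquad \Zb_\lambda=\M(v_{-\lambda})=\{a^*\mid a\in Z_\lambda\}
\]
are spanned by the holomorphic and antiholomorphic quantum Pl\"ucker coordinates of $V(\lambda)$. As $v_\lambda\otimes v_\mu$ generates a copy of $V(\lambda+\mu)$, we have
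\begin{equation}\label{cartan}
Z_\lambda Z_\mu=Z_{\lambda+\mu},\qquad \Zb_\lambda\Zb_\mu=\Zb_{\lambda+\mu}.
\end{equation}

\begin{Def}
{\bf (a)} $D=\C_q[U/K_S^0]$ consists of the $a\in\C_q[U]$ with $E_i\cdot a=F_i\cdot a=0$ and $K_i\cdot a=a$ for all $i\in S$. It is the direct sum of its weight spaces $D_\kappa$ \textup{(}$\kappa\in\Gamma$\textup{)}.

{\bf (b)} $B=\C_q[U/K_S]$ is the zero weight space $D_0$.

{\bf (c)} $\mathbb A_\Lambda$ is the unital $*$-algebra generated by $Z_\Lambda\Zb_\Lambda$.
\end{Def}

\begin{thm}[{\cite[Thm.~2.5]{St}}]\label{gen}
The algebras $\C_q[U/K_S]$ and $\mathbb A_\Lambda$ coincide.
\end{thm}

\subsection{Proof of Theorem \ref{gen}.}
For $\lambda,\mu\in P^+$, let $N(\lambda,\mu)$ be the space of all $a\in\C_q[U]$ of weight $\lambda-\mu$ such that
\[
F_i^{\lambda_i+1}\cdot a=0,\qquad E_i^{\mu_i+1}\cdot a=0\qquad (i\in\Sigma).
\]

\begin{prop}\label{key}
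$Z_\lambda\Zb_\mu=N(\lambda,\mu)=\Zb_\mu Z_\lambda$.
\end{prop}

\begin{proof}
Put $d=\dim V(\lambda)\dim V(\mu)$. Let $J\subseteq\Uq$ be the left ideal generated by the elements $K_i-q^{(\lambda-\mu,\alpha_i)}$, $F_i^{\lambda_i+1}$ and $E_i^{\mu_i+1}$. Then $N(\lambda,\mu)$ consists of the elements of $\C_q[U]$ which vanish on $J$.

Let $u=1+J\in\Uq/J$, and let $M_n$ be the span of the vectors $Xu$, with $X$ a word of length at most $n$ in the $E_i$ and $F_i$. These are weight vectors, so the $M_n$ are stable under the $K_i^{\pm1}$ and exhaust $\Uq/J$. Since $[E_i,F_j]M_n\subseteq M_n$, the actions of $U^-$ and $U^+$ on $\bigoplus_nM_n/M_{n-1}$ commute. This graded space is thus a cyclic module over the algebra $U^-\otimes U^+$. Its generator is killed by the $F_i^{\lambda_i+1}$ and the $E_i^{\mu_i+1}$, so by (Q2) its dimension is at most $d$. Hence $\dim N(\lambda,\mu)\leq\dim\Uq/J\leq d$.

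Now consider $v_\lambda\otimes v_{-\mu}$. As $F_iv_{-\mu}=0$ and $E_iv_\lambda=0$, words in the $F_i$ act on this vector through the first factor and words in the $E_i$ through the second, up to nonzero scalars. So the vector is killed by $J$, and the submodule it generates contains $V(\lambda)\otimes v_{-\mu}$. A submodule containing $V(\lambda)\otimes m$ also contains $V(\lambda)\otimes E_im$, by the formula for $\Delta(E_i)$. Hence $v_\lambda\otimes v_{-\mu}$ generates $V(\lambda)\otimes V(\mu)^*$. Therefore $Z_\lambda\Zb_\mu=\M(v_\lambda\otimes v_{-\mu})$ is a $d$-dimensional subspace of $N(\lambda,\mu)$, and the two are equal. The same argument applies to $v_{-\mu}\otimes v_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Take $\lambda=\mu=n\Lambda$. For $i\in S$ the equations defining $N(n\Lambda,n\Lambda)$ read $E_i\cdot a=F_i\cdot a=0$. For $i\notin S$ they hold for any given $a$ once $n$ is large. Thus $B$ is the union of the spaces $N(n\Lambda,n\Lambda)$. By Proposition \ref{key} and \eqref{cartan},
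\begin{equation}\label{union}
B=\bigcup_{n\geq0}\Zb_\Lambda^{\,n}Z_\Lambda^n=\bigcup_{n\geq0}\bigl(Z_\Lambda\Zb_\Lambda\bigr)^n=\mathbb A_\Lambda.\qedhere
\end{equation}
\end{proof}

The same reasoning, with $\lambda_i$ and $\mu_i$ large for $i\notin S$, gives the following.

\begin{cor}\label{genD}
For $\kappa\in\Gamma$, the space $D_\kappa$ is the union of the spaces $\Zb_\mu Z_\lambda=Z_\lambda\Zb_\mu$ with $\lambda,\mu\in\Gamma^+$ and $\lambda-\mu=\kappa$. In particular, $D_\kappa D_{\kappa'}\subseteq D_{\kappa+\kappa'}$, and the involution maps $D_\kappa$ onto $D_{-\kappa}$.
\end{cor}

\section{Classification of the irreducible $*$-representations}\label{reps}

All $*$-representations are unital and act by bounded operators on a nonzero Hilbert space. Fix an orthonormal basis $\{\xi_k\}$ of $V(\Lambda)$ with $\xi_k$ of weight $\nu_k$, and put $z_k=c_{\xi_k,v_\Lambda}\in D_\Lambda$. By \eqref{unitary},
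\begin{equation}\label{one}
\sum_kz_k^*z_k=1.
\end{equation}

\subsection{The representations $\pi_w$.}
Let $e_+,e_-$ be unit highest and lowest weight vectors of the two-dimensional representation of $U_q(\mathfrak{sl}_2)$, and put $L_{\epsilon\epsilon'}=c_{e_\epsilon,e_{\epsilon'}}$. The standard $*$-representation of $\C_q[\mathrm{SU}(2)]$ on $l_2(\Z_+)$ is determined by
\[
L_{++}e_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad L_{-+}e_n=q^ne_n.
\]
Let $U_i\simeq U_{q_i}(\mathfrak{sl}_2)$ be the subalgebra generated by $E_i,F_i,K_i^{\pm1}$. Restriction to $U_i$, followed by the standard representation for the parameter $q_i$, is a $*$-representation $\pi_i$ of $\C_q[U]$. For $w\in W$ choose a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$. Let $\pi_w$ be the tensor product $\pi_{i_1}\otimes\cdots\otimes\pi_{i_\ell}$ formed with the coproduct, and put $\Omega_w=e_0^{\otimes\ell}$. For $w=1$ this is the counit.

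The next lemma is Soibel'man's \cite{So}. We prove it by the usual induction, cf.\ \cite[Prop.~1.7]{DN}. Let $T_ie_n=q_i^ne_n$, and let $v_{w\lambda}\in V(\lambda)$ be a unit vector of weight $w\lambda$.

\begin{lem}\label{model}
Let $\lambda\in P^+$ and $\xi\in V(\lambda)$.

{\bf (a)} If $\xi\perp U^+v_{w\lambda}$, then $\pi_w(c_{\xi,v_\lambda})=0$.

{\bf (b)} Up to a scalar of modulus one, $\pi_w(c_{v_{w\lambda},v_\lambda})=T_{i_1}^{m_1}\otimes\cdots\otimes T_{i_\ell}^{m_\ell}$, where $m_p=(s_{i_{p+1}}\cdots s_{i_\ell}\lambda,\alpha_{i_p}^\vee)\geq0$.
\end{lem}

\begin{proof}
The case $\ell=0$ is clear. Otherwise write $i=i_1$ and $w=s_iw'$, and let $m=m_1$. We have $m\geq0$ because $(w')^{-1}\alpha_i$ is a positive root. For $n>0$ the vector $w'\lambda+n\alpha_i$ is longer than $\lambda$, so it is not a weight of $V(\lambda)$. Hence $v_{w'\lambda}$ is the highest weight vector of an irreducible $U_i$-module of dimension $m+1$, whose lowest weight vector is $v_{w\lambda}$. It follows that $U^+v_{w\lambda}$ contains $U^+v_{w'\lambda}$. It is also $U_i$-stable, since $F_iv_{w\lambda}=0$ and $[E_j,F_i]$ acts on weight vectors by scalars.

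By \eqref{unitary} and the induction hypothesis,
\[
\pi_w(c_{\xi,v_\lambda})=\sum_\eta\pi_i(c_{\xi,\eta})\otimes\pi_{w'}(c_{\eta,v_\lambda}),
\]
where $\eta$ runs through an orthonormal weight basis of $U^+v_{w'\lambda}$. The factor $\pi_i(c_{\xi,\eta})$ vanishes if $\xi\perp U_i\eta$, which proves (a).

If $\xi=v_{w\lambda}$, a nonzero term requires $\eta$ to have weight $w'\lambda+n\alpha_i$ with $n\geq0$. So only $\eta=v_{w'\lambda}$ contributes. Identify $U_iv_{w'\lambda}$ with the submodule of $(\C^2)^{\otimes m}$ generated by $e_+^{\otimes m}$, which has lowest weight vector $e_-^{\otimes m}$. Then $c_{v_{w\lambda},v_{w'\lambda}}$ restricts on $U_i$ to $L_{-+}^m$, up to a scalar of modulus one. This proves (b).
\end{proof}

\subsection{A commutation relation.}

\begin{lem}\label{comm}
Let $m$ be a vector of weight $\kappa$ in a module $M$. Let $f\in M^*$ be supported on the weight space $M_\gamma$, and put $a(X)=f(Xm)$. Then
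\[
az_k-q^{(\Lambda,\kappa)-(\nu_k,\gamma)}z_ka\in\sum_{l:\,\nu_l<\nu_k}z_l\,\M(m).
\]
\end{lem}

\begin{proof}
Put $f_k=\langle\cdot,\xi_k\rangle$. By (Q3), $\sigma(v_\Lambda\otimes m)=q^{-(\Lambda,\kappa)}m\otimes v_\Lambda$ and
\[
(f\otimes f_k)\circ\sigma=q^{-(\nu_k,\gamma)}f_k\otimes f+\sum_{l:\,\nu_l<\nu_k}f_l\otimes g_l
\]
for certain $g_l\in M^*$. Evaluate both sides on $X(v_\Lambda\otimes m)$ and use that $\sigma$ commutes with $X$.
\end{proof}

\subsection{Vacuum vectors.}
Define the \emph{support} of a $*$-representation $\pi$ of $B$ to be the set $\{\nu_k\mid\pi(z_kz_k^*)\neq0\}$.

\begin{prop}\label{vacuum}
Let $\pi$ be a $*$-representation of $B$.

{\bf (a)} The support of $\pi$ is nonempty, and its minimal elements lie in $W\Lambda$.

{\bf (b)} If $\nu_j$ is minimal in the support, then $\pi(z_jz_j^*)=\pi(z_j^*z_j)$, and this operator fixes a unit vector $\Omega$.

{\bf (c)} For any such $\Omega$ and any monomial $b=z_{l_1}^*\cdots z_{l_n}^*z_{k_1}\cdots z_{k_n}$, the number $\langle\pi(b)\Omega,\Omega\rangle$ is $1$ if all indices equal $j$, and $0$ otherwise.
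\end{prop}

\begin{proof}
{\bf (a)} By \eqref{one}, for $a\in D_{-\Lambda}$ we have
\[
z_kz_k^*=\sum_l(z_kz_l^*)(z_kz_l^*)^*,\qquad z_ka=\sum_l(z_kz_l^*)(z_la),
\]
and all bracketed factors lie in $B$. So $\pi(z_kz_k^*)=0$ implies $\pi(z_kD_{-\Lambda})=0$. This cannot happen for all $k$, since $1\in N(\Lambda,\Lambda)=Z_\Lambda\Zb_\Lambda$.

Choose $j$ such that $\pi(z_jz_j^*)\neq0$ and $\nu_j$ is minimal in the support. Put
\[
z=z_j,\qquad x=zz^*,\qquad d_k=(\Lambda,\Lambda)-(\nu_k,\nu_j),\qquad I=\sum_{k:\,\nu_k<\nu_j}z_kD.
\]
The spaces $\M(v_{\pm\lambda})$ ($\lambda\in\Gamma^+$) generate $D$, so Lemma \ref{comm} shows that $I$ is a two-sided ideal of $D$. It is graded by weights, and $\pi$ kills its zero weight part by the first paragraph. Hence $\pi$ vanishes on $(I+I^*)\cap B$. Write $\equiv$ for congruence modulo the $*$-ideal $I+I^*$. Lemma \ref{comm} applies to $a=z_k$ with $(\kappa,\gamma)=(\Lambda,\nu_k)$, and to $a=z_k^*$ with $(\kappa,\gamma)=(-\Lambda,-\nu_k)$. Taking adjoints in the second case, we get
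\begin{equation}\label{qcomm}
z_kz\equiv q^{d_k}zz_k,\qquad z_kz^*\equiv q^{d_k}z^*z_k.
\end{equation}
If $d_j\neq0$, then $z^2\equiv0$, and so $x^2\equiv q^{-d_j}z^2(z^*)^2\equiv0$. This is impossible, since $\pi(x)$ is self-adjoint and nonzero. Thus $d_j=0$, and $\nu_j\in W\Lambda$ by (Q1).

{\bf (b)} By (Q1), $j$ is the only index of weight $\nu_j$, and the Cauchy--Schwarz inequality gives $d_k>0$ for $k\neq j$. Put $p_k=z_kz^*\in B$. From \eqref{qcomm} we get $zz^*\equiv z^*z$ and $xp_k\equiv q^{-2d_k}p_kx$. Multiplying \eqref{one} by $z$ on the left and by $z^*$ on the right gives
\begin{equation}\label{sphere}
x=x^2+\sum_{k\neq j}p_k^*p_k.
\end{equation}
So $A=\pi(x)$ is a nonzero positive operator. Choose $\delta>0$ with $d_k\geq\delta$ for all $k\neq j$. Let $H'\neq0$ be the spectral subspace of $A$ for the interval $(q^{2\delta}\|A\|,\|A\|]$.

For every bounded Borel function $\phi$ we have $\phi(A)\pi(p_k)=\pi(p_k)\phi(q^{-2d_k}A)$, since this holds for polynomials. Taking the indicator function of $[0,\|A\|]$ shows that $\pi(p_k)H'=0$ for $k\neq j$. By \eqref{sphere}, $A=A^2$ on $H'$. As $A$ is invertible on $H'$, it is the identity there.

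{\bf (c)} By \eqref{sphere}, $\pi(p_k)\Omega=0$ for $k\neq j$. Suppose that some $k_p$ differs from $j$. Then $b=az_kz^s$ with $k\neq j$, $s\geq0$ and $a\in D_{-(s+1)\Lambda}$. By \eqref{qcomm},
\[
bx\equiv q^{(s+1)d_k}(az^{s+1})\,p_k,\qquad az^{s+1}\in B.
\]
Hence $\pi(b)\Omega=\pi(bx)\Omega=0$. If some $l_p$ differs from $j$, apply this to $b^*$. If all indices equal $j$, then $b\equiv x^n$.
\end{proof}

\subsection{The classification.}

\begin{thm}[{\cite[Thm.~3.5]{St}}]\label{class}
The restrictions to $\C_q[U/K_S]$ of the $\pi_w$ \textup{(}$w\in W^S$\textup{)} are irreducible and pairwise inequivalent. Every irreducible $*$-representation of $\C_q[U/K_S]$ is equivalent to one of them.
\end{thm}

\begin{proof}
Let $w\in W^S$ and $\nu_j=w\Lambda$, and apply Lemma \ref{model} with $\lambda=\Lambda$. All $m_p$ are positive, for otherwise deleting $s_{i_p}$ would give a shorter element mapping $\Lambda$ to $w\Lambda$. So $\pi_w(z_jz_j^*)$ is injective, and its fixed vectors are the multiples of $\Omega_w$. Moreover $\pi_w(z_k)=0$ unless $\nu_k\geq w\Lambda$.

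Consequently, $w\Lambda$ is the least element of the support of every subrepresentation of $\pi_w|_B$. By Proposition \ref{vacuum}(b), every nonzero closed invariant subspace contains $\Omega_w$. A subspace and its orthocomplement cannot both do so, hence $\pi_w|_B$ is irreducible. Its support determines $w\Lambda$, and therefore $w$.

Now let $\pi$ be any irreducible $*$-representation of $B$. By Proposition \ref{vacuum}, its support has a minimal element $w\Lambda$ with $w\in W^S$. Let $\Omega$ be as in part (b). The monomials in part (c) span $B$ by \eqref{union}, so
\[
\langle\pi(b)\Omega,\Omega\rangle=\langle\pi_w(b)\Omega_w,\Omega_w\rangle\qquad(b\in B).
\]
Both vectors are cyclic. Hence $\pi(b)\Omega\mapsto\pi_w(b)\Omega_w$ extends to a unitary equivalence.
\end{proof}

\begin{rem}
The $\pi_w$ extend to the universal $C^*$-completion of $\C_q[U]$. So Theorem \ref{class} also lists the irreducible $*$-representations of the closure of $B$ in this completion, which is \cite[Thm.~5.9]{SD}.
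\end{rem}

\section{The homogeneous space $U/K_S^0$}\label{ss}

Let $T_{\Sigma\setminus S}$ be the group of unitary characters $\kappa\mapsto t^\kappa$ of $\Gamma$. For $t\in T_{\Sigma\setminus S}$ define a $*$-representation $\pi_{w,t}$ of $D$ by $\pi_{w,t}(a)=t^\kappa\pi_w(a)$ for $a\in D_\kappa$.

\begin{thm}[{\cite[Thm.~4.1]{St}}]\label{semisimple}
{\bf (a)} The spaces $Z_{\varpi_i}$ and $\Zb_{\varpi_i}$ \textup{(}$i\notin S$\textup{)} generate the unital algebra $\C_q[U/K_S^0]$.

{\bf (b)} The $\pi_{w,t}$ \textup{(}$w\in W^S$, $t\in T_{\Sigma\setminus S}$\textup{)} are irreducible and pairwise inequivalent. Every irreducible $*$-representation of $\C_q[U/K_S^0]$ is equivalent to one of them.
\end{thm}

\begin{proof}
Part (a) follows from Corollary \ref{genD} and \eqref{cartan}.

For (b), let $\pi$ be an irreducible $*$-representation of $D$ on $H$. Choose $w\in W^S$ such that $w\Lambda$ is minimal in the support of $\pi|_B$. For $\lambda\in\Gamma^+$ put $y_\lambda=c_{v_{w\lambda},v_\lambda}$. By Lemma \ref{model}(b), we may choose the phase of $v_{w\lambda}$ so that $\pi_w(y_\lambda)$ fixes $\Omega_w$. The weight $w(\lambda+\mu)$ has multiplicity one in $V(\lambda)\otimes V(\mu)$, so $v_{w\lambda}\otimes v_{w\mu}$ lies in the submodule generated by $v_\lambda\otimes v_\mu$. With our choice of phases, this gives $y_\lambda y_\mu=y_{\lambda+\mu}$.

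The operators $Y_\lambda=\pi(y_\lambda)$ are contractions by \eqref{unitary}. Let $H_0=\ker(1-Y_\Lambda^*Y_\Lambda)$, the space of vectors whose norm is preserved by $Y_\Lambda$. By Proposition \ref{vacuum}(b), $H_0\neq0$ and $Y_\Lambda$ is normal. So $Y_\Lambda$ restricts to a unitary operator on $H_0$.

For large $n$ we have $Y_\Lambda^n=Y_{n\Lambda-\lambda}Y_\lambda$. Hence every $Y_\lambda$ is isometric on $H_0$. Applying this to $Y_{\Lambda+\lambda}$ shows that $Y_\lambda H_0\subseteq H_0$, and the same factorization shows that $Y_\lambda H_0=H_0$. Thus the $Y_\lambda|_{H_0}$ are commuting unitary operators. By \eqref{unitary}, $\pi(c_{\xi,v_\lambda})H_0=0$ when $\xi\perp v_{w\lambda}$. So for $h,h'\in H_0$,
\begin{equation}\label{compress}
\langle\pi(c_{\eta,v_\mu}^*c_{\xi,v_\lambda})h,h'\rangle
=\langle v_{w\lambda},\xi\rangle\langle\eta,v_{w\mu}\rangle\langle Y_\lambda h,Y_\mu h'\rangle.
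\end{equation}

The elements $c_{\eta,v_\mu}^*c_{\xi,v_\lambda}$ span $D$ by Corollary \ref{genD}. Hence the compressions to $H_0$ of the operators in $\pi(D)$ commute with each other. Since $\pi$ is irreducible, $\pi(D)$ is weakly dense in the bounded operators on $H$. Therefore $H_0$ is spanned by one unit vector $\Omega$, and $Y_\lambda\Omega=t^\lambda\Omega$ for a unique $t\in T_{\Sigma\setminus S}$. By \eqref{compress}, the pair $(w,t)$ determines the vector state of $\Omega$, and hence determines $\pi$ up to equivalence.

Conversely, $\pi_{w,t}$ agrees with $\pi_w$ on $B$. So it is irreducible, and its equivalence class determines $w$. For this representation $H_0=\C\Omega_w$ and $Y_\lambda\Omega_w=t^\lambda\Omega_w$. So the class also determines $t$, and every pair $(w,t)$ occurs.
\end{proof}

\begin{rem}
For $S=\emptyset$ we have $D=\C_q[U]$, and Theorem \ref{semisimple}(b) is Soibel'man's classification \cite{So}.
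\end{rem}

\end{document}
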